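# Spontaneous Symmetry Breaking and the Essential Singularity of Proper-Time Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coexistence point of a scalar theory with the proper-time flow equations in the local potential approximation, for dimension $d>2$ and any finite regulator parameter $n>d/2$. We prove that the second derivative of the effective potential is discontinuous at coexistence if and only if $n>2$. In that case, throughout the broken phase, the flow generates an essential singularity. The magnetization is infinitely differentiable down to zero external field but has no analytic continuation through it. Its derivatives of order $m$ near zero field grow as $(m!)^{(n-1)/(n-2)}$, with matching upper and lower bounds up to exponential factors. The exponent is that of droplet theory exactly when $n=d+1$.

## 1. Introduction

A first-order transition leaves three marks on the free energy of a system with a discrete symmetry. The effective potential is flat between the coexisting phases. Its curvature jumps at the edge of the flat region. Finally, the equation of state of each phase ends in an essential singularity, so that it cannot be continued to a metastable branch. The last property was predicted by droplet theory [1] and proved by Isakov for the Ising model at low temperature [2] (see also [3]). The derivatives of the free energy at zero field exist but grow as $(m!)^{d/(d-1)}$. Mean-field theory supplemented by the Maxwell construction reproduces the first two properties and misses the third.

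Renormalization group flows are known to produce the flat region without further input [4,5]. Bonanno and Lacagnina [6] examined this for a family of proper-time flows in the local potential approximation (LPA), labelled by a parameter $n$. They obtained the inner solution by an asymptotic argument. From numerical solutions they concluded that, for $3\le d<4$, the curvature jumps whenever $n>d/2$, whereas it does not for the sharp cutoff [5].

Convexity was later discussed for general flows in [7], for $O(N)$ models in [8], and recently for the exponential flow in [9]. A jump was found for the optimized cutoff in [10]. Caillol [11] extended that analysis to general threshold functions. Assuming a stationary boundary layer and a given scale dependence of its position, he derived a condition for the jump which reads $n>2$ in the present notation. Whether truncated flows contain droplet physics has been studied near the lower critical dimension [12]. To our knowledge, none of this work decides whether the LPA potential is analytic at the edge of the flat region.

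In this paper we answer that question for the untruncated LPA equation. We first prove Caillol's criterion and settle the marginal case $n=2$. This shows that the conclusion of [6] fails for $d/2<n\le2$. We then prove our main result: for $n>2$ the flow produces an essential singularity, whose order we determine exactly.

The mechanism can be described heuristically. At the infrared scale $k$, the two-phase region appears in the equation of state as a steep front at zero external field. The characteristic which ends at the coexistence point is at a distance of order $k^2$ from the front, and the rest of the flow can diffuse only over a distance $k^n$. For $n>2$ the front is therefore felt with a weight $\exp(-c\,k^{4-2n})$. The same competition underlies Petrovskii's criterion for the heat equation [13]. The main difficulty is to show that these exponentially small contributions cannot cancel, and we do so by a unique continuation argument.

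## 2. The flow equation and its infrared limit

The flow of [6] is, up to a field-independent term,

$$k\partial_kU_k=\frac{n^{d/2}\,\Gamma(n-d/2)}{(4\pi)^{d/2}\,\Gamma(n)}\,k^d\Big(1+\frac{U_k''(\Phi)}{nk^2}\Big)^{d/2-n}. \tag{2.1}$$

For $n=d/2+1$ it is, after a rescaling, the LPA of the Wetterich equation with the optimized cutoff [14]. We set

$$p=n-d/2>0,\qquad s=nk^2,\qquad \nu=s^{n-1},$$

and rescale $U=c_nV$, $\Phi=\sqrt{c_n}\,\phi$, with $c_n=\Gamma(p+1)/[2(4\pi)^{d/2}\Gamma(n)]$. Then

$$V_s=\frac{\nu}{p}\,z^{-p},\qquad z=s+V_{\phi\phi},\qquad V(s_0,\phi)=\frac{r_0}{2}\phi^2+\frac{g_0}{4!}\phi^4, \tag{2.2}$$

where $s_0=n\Lambda^2$, $g_0>0$ and $r_0>-s_0$. The flow runs forward in $t=s_0-s$, so that $\partial_t=-\partial_s$. We write $H=V_\phi$ and restrict to $\phi\ge0$. The positive constants $c,C$ may change from line to line, and auxiliary symbols are local to each argument.

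**Theorem.** *Let $d>2$ and $d/2<n<\infty$.*

**(A)** *Eq. (2.2) has a smooth solution for $0<s\le s_0$. It is unique among solutions of polynomial growth for which $z$ has a positive lower bound on every range $s\ge s'>0$. As $s\to0$, $H$ increases to a limit $H_*=V_*'$, where $V_*$ is convex. The function $H_*$ vanishes on an interval $[0,\phi_0]$ and is positive beyond it. For $0<\phi<\phi_0$ one has $H/s\to-\phi$. If $r_0<0$, then*

$$\phi_0^2\ \ge\ \frac{9r_0^2}{2g_0s_0}-\frac{2^{p+3}s_0^{d/2-1}}{p(d-2)}. \tag{2.3}$$

*Suppose now that $\phi_0>0$, and let the magnetization $M_*(h)$, $h>0$, be the inverse function of $H_*$.*

**(B)** *$V_*''(\phi_0+)>0$ if $n>2$, and $V_*''(\phi_0+)=0$ if $n\le2$.*

**(C)** *Let $n>2$, $\beta=1/(n-2)$ and $\gamma=1+\beta$. Then $M_*$ extends to a $C^\infty$ function on $[0,\frac12]$, and there are $c,C>0$ such that for all large $m$*

$$c^m(m!)^\gamma\ \le\max_{0\le h\le Cm^{-\beta}}|M_*^{(m)}(h)|\ \le\max_{0\le h\le1/2}|M_*^{(m)}(h)|\ \le\ C^m(m!)^\gamma. \tag{2.4}$$

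Thus $M_*$ belongs to the Gevrey class of order $\gamma=(n-1)/(n-2)$ at $h=0$, and to no smaller Gevrey class. In particular it has no analytic continuation through $h=0$. By (B) and the inverse function theorem, the outer branch of $V_*$ has none through $\phi_0$. Part (A) puts the known picture [4–8] in the form that we need.

Most of the analysis uses the external field $h=s\phi+H(s,\phi)$ as the independent variable; a Legendre transformation of this kind was used in [15]. Let $M(s,h)$ be the inverse function, and put

$$\chi=M_h=1/z,\qquad \Theta=\chi^p/p,\qquad a=\chi^{p-1}.$$

At fixed $\phi$, Eq. (2.2) gives $h_t=-\phi-\nu\Theta_\phi$. Hence

$$M_t=MM_h+\nu\,M_h^{\,p-1}M_{hh},\qquad M(s,0)=0. \tag{2.5}$$

This is a Burgers equation whose viscosity vanishes at the end of the flow. Differentiating it, we find

$$\mathcal L\Theta=\chi^{p+1},\qquad \mathcal L=\partial_t-M\partial_h-\nu a\,\partial_h^2. \tag{2.6}$$

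## 3. Convexity and the discontinuity at coexistence

*Existence.* The function $z$ obeys $z_t=-1+\nu(z^{-p-1}z_\phi)_\phi$. We first make the initial datum bounded, by multiplying $z_\phi(s_0,\phi)=g_0\phi$ with an even cutoff in $[0,1]$ that equals one for $|\phi|\le\ell$. The standard theory of uniformly parabolic equations in divergence form [16, Ch. V] gives a smooth bounded even solution as long as $\inf z>0$. It also gives interior estimates that depend only on local upper and lower bounds for $z$.

By the maximum principle $z_\phi\ge0$ for $\phi\ge0$. Therefore $E=H_t=\nu z^{-p-1}z_\phi=-\nu\Theta_\phi$ is nonnegative. It satisfies

$$E_t=-\frac{n-1}{s}E+\nu\big(z^{-p-1}(E_\phi-1)\big)_\phi .$$

For $A\ge1$ the function $A\phi$ is a supersolution, because $z^{-p-1}$ is nonincreasing. Choosing also $A\ge s_0^{n-1}g_0(s_0+r_0)^{-p-1}$, we obtain

$$0\le H_t\le A\phi. \tag{3.1}$$

Since $z$ is nondecreasing, $z\ge s+H/\phi\ge r_0+g_0\phi^2/6$ for $\phi\le\ell$. Hence $z\ge1$ at a fixed point $\phi_1$, and (3.1) gives $\Theta(s,0)\le1/p+A\phi_1^2/(2\nu)$. The pole $z=0$ is therefore never reached at $s>0$. Moreover (3.1) and the convexity of $H$ give $z\le C(1+\phi^2)$.

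These bounds are independent of $\ell$, so we can let $\ell\to\infty$ along a subsequence and recover $V$ from (2.2). The strong maximum principle gives $z_\phi>0$ for $\phi>0$. The difference $w$ of two solutions obeys $w_t=\bar a\,w_{\phi\phi}$ with $\bar a\ge0$ bounded for $s\ge s'$. Comparison with $e^{Ct}(1+\phi^2)^N$ then proves uniqueness.

By (3.1), $H$ increases to a limit $H_*$ which is convex on $\phi\ge0$, with $H_*(0)=0$. Since $s\phi+H=\int_0^\phi z\ge0$, we have $H_*\ge0$. Thus $H_*$ is nondecreasing, $V_*$ is convex, and the zeros of $H_*$ form a bounded interval $[0,\phi_0]$.

*The broken phase.* Let $\phi_a$ minimize $V+s\phi^2/4$ and let $\phi_b$ minimize $V$. Define

$$F(s)=\frac2s\Big[\min_\phi\big(V+\tfrac s4\phi^2\big)-\min_\phi V\Big].$$

Testing each minimum with the other minimizer gives $\phi_a^2\le2F\le\phi_b^2$. Also $z(\phi_a)\ge s/2$. The function $F$ is locally Lipschitz, and almost everywhere

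$$\frac s2F'=\nu\Theta(\phi_a)-\nu\Theta(\phi_b)+\frac{\phi_a^2}{4}-\frac F2\le\frac{2^p}{p}s^{d/2-1}.$$

For $r_0<0$ one has $F(s_0)=3[r_0^2-(|r_0|-s_0/2)_+^2]/(g_0s_0)\ge9r_0^2/(4g_0s_0)$. Integration shows that $\phi_b^2$ is bounded below by the right side of (2.3). Since $H\le0$ on $[0,\phi_b]$, (2.3) follows. From now on we assume $\phi_0>0$.

*The inner region.* Fix $\phi'<\phi_0$ and $0<\theta<1$. Choose a smooth concave function $b$ on $[0,\phi_0]$ with $b=\phi$ on $[0,\phi']$, $b(\phi_0)=0$, and $b$ linear near $\phi_0$. Then $b'\le1$ and $|b''|\le Kb$ for some $K$. Put $K'=K(1-\theta)^{-p-1}$, choose $s_1$ with $K's_1^{d/2-1}<1$, and define $\alpha(s)$ by

$$\frac1\alpha=\frac1{\theta s}+\frac1\epsilon\exp\Big(-2K'\int_0^su^{d/2-2}du\Big).$$

Then $\alpha\le\theta s$, and $\alpha_s>K's^{d/2-2}\alpha$ for $s\le s_1$.

The function $H+\alpha b$ is nonpositive at $\phi=0$ and $\phi=\phi_0$. For small $\epsilon$ it is also nonpositive at $s=s_1$, because $H$ is strictly convex. At an interior maximum we have $z\ge(1-\theta)s$ and $H_{\phi\phi}\le K\alpha b$, so that

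$$(H+\alpha b)_t\le(K's^{d/2-2}\alpha-\alpha_s)b<0.$$

Hence $H\le-\alpha b$ for $s\le s_1$. Since $\alpha/s\to\theta$, $\theta$ is arbitrary and $H\ge-s\phi$, we obtain $H/s\to-\phi$. This proves (A).

We record the consequences for $M$. It is increasing in $h$, with $\chi_h<0$ for $h>0$, and it converges to $M_*$ for $h>0$. On bounded ranges of $h$ we have $M\le C$ and $\chi\ge c$, uniformly in $s$. Finally, for every $\delta>0$,

$$M(s,\delta s)\to\phi_0,\qquad s\,\chi(s,\delta s)\to0\qquad(s\to0). \tag{3.2}$$

The first limit holds because $h=o(s)$ for $\phi<\phi_0$, while $h\to H_*>0$ for $\phi>\phi_0$. The second follows from the first by concavity.

*The case $n>2$.* Let $y=h/s$ and $\delta<\phi_0/4$, and consider the strip $\delta\le y\le2\delta$, $s\le s_1$. For small $s_1$, (3.2) gives $M\ge3\delta$ and $c\le\chi\le1/s$ there. Therefore

$$\nu a\le Cs^{1+\mu},\qquad \mu=\min(d/2-1,\,n-2)>0.$$

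The function $X=\chi^p$ obeys $\mathcal LX=pX^{1+1/p}$. We compare it with

$$\bar X=B+s^{-p}\zeta^N,\qquad B=(\vartheta/s_1)^p(2-s/s_1),\qquad \zeta=2-y/\delta .$$

Put $c_p=p\,2^{1/p}$. For $\vartheta<1$ small, depending only on $p$, we have $c_pB^{1+1/p}\le B_t/2$. Since $(\partial_t-M\partial_h)\zeta=(M-y)/(\delta s)\ge1/s$, we get

$$\mathcal L\bar X-p\bar X^{1+1/p}\ge\tfrac12B_t+s^{-p-1}\zeta^{N-2}\big[(N-c_p)\zeta-CN^2s^\mu\big].$$

Take $N\ge c_p+3$ with $\mu(N-1)\ge p+1$. The bracket is negative only if $\zeta\le CN^2s^\mu$, so the last term is bounded below by a constant. Since $B_t\to\infty$ as $s_1\to0$, the right side is positive for small $s_1$.

By (3.2), $X<\bar X$ at $s=s_1$ and on $y=\delta$. A first contact cannot occur on $y=2\delta$, where $X_h<0=\bar X_h$, and we have just excluded an interior one. Thus $\chi(s,2\delta s)$ is bounded. As $\delta$ is arbitrarily small and $\chi$ decreases in $h$,

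$$\chi\le C_\delta\qquad\text{for }h\ge\delta s,\ s\le s_\delta, \tag{3.3}$$

for every $\delta>0$. Hence $M_*$ is Lipschitz and $V_*''(\phi_0+)>0$.

*The case $n\le2$.* Suppose that $\chi_0=M_*'(0+)$ is finite. Put $\Theta_0=\chi_0^p/p$ and let $K$ bound $M$ for $h\le1$. Derivatives of convergent concave functions converge wherever the limit is differentiable. Hence, for $0<\epsilon<\Theta_0/2$, there is a small $\sigma\le\min(1,1/(2K))$ such that $\Theta>\Theta_0-\epsilon$ for $s\le\sigma$, $h\le2K\sigma$. Since $V_{\phi\phi}(s,0)\le0$, we may also assume $\Theta(s,0)\ge s^{-p}/p>\Theta_0+1$.

With $\tau=s/\sigma$, define

$$\underline\Theta=\Theta_0-\epsilon+(2K)^{-3}e^{-\lambda(1-\tau)}u_+^3,\qquad u=Y(\tau)-h/\sigma,\qquad Y=K\min(3-3\tau,1+\tau).$$

It lies below $\Theta$ on the parabolic boundary of this region. At a first contact we would have $u>0$ and $\Theta_0/2\le\Theta\le\Theta_0+1$, so $a\ge a_->0$ with $a_-$ independent of $\epsilon$. There $\mathcal L\underline\Theta$ is a positive multiple of

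$$-\lambda u^2+3(M-Y')u-6\sigma^{n-2}\tau^{n-1}a .$$

For $\tau<1/2$ this is negative, since $Y'=K$. For $\tau\ge1/2$ it is at most $-\lambda u^2+12Ku-3a_-$, which is nonpositive if $\lambda=12K^2/a_-$. Since $\mathcal L\Theta>0$, there is no contact.

Letting $s\to0$ at $h=K\sigma/2$ gives $\Theta_0\ge\Theta_0-\epsilon+e^{-\lambda}/64$, which is false for small $\epsilon$. Thus $M_*'(0+)=\infty$, and (B) is proved.

## 4. Upper bounds on the derivatives

From now on $n>2$. We use Bernstein's method of applying the maximum principle to a sum of squares of derivatives, with weights adapted to the front.

Fix $\delta<\phi_0/8$, let $K$ bound $M$ for $h\le2$, and consider

$$\Omega=\{0<s\le s_1,\ \delta s\le h\le1+Ks\}.$$

For small $s_1$ we have $\phi_0/2\le M\le K$ in $\Omega$, and $\chi$ stays in a compact subset of $(0,\infty)$. Write $T=\partial_t-M\partial_h$ and $\mathcal L'=T-\nu\,\partial_h\circ a\,\partial_h$, so that $\mathcal L'\chi=\chi^2$. Put $F^{[j]}=\partial_h^jF/j!$ and $f_j=\Theta^{[j]}$. Eq. (2.6) gives, for $j\ge1$,

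$$\begin{aligned}\mathcal L'f_j={}&\nu(j^2-1)a^{[1]}f_{j+1}+\nu\sum_{i=2}^j(j-i+1)(j-i+2)a^{[i]}f_{j-i+2}\\&+\sum_{i=0}^{j-1}\frac{j-i}{i+1}\chi^{[i]}f_{j-i}+(\chi^{p+1})^{[j]}.\end{aligned} \tag{4.1}$$

Let $R_j(s,h)$ be functions with $R_{j+1}\le R_j\le2^\beta R_{j+1}$, positive inside $\Omega$ and vanishing on its parabolic boundary. Put $\omega_0=1$, $\omega_j=R_1\cdots R_j$ and $\ell_j=\ln\omega_j$. For a finite $J$ define

$$e_j=(j+1)\omega_j|f_j|,\qquad b_j=(j+1)^2\omega_j|f_{j+1}|,\qquad \mathcal E=\sum_{j=1}^Je_j^2,\qquad \Delta=\sum_{j=1}^Jb_j^2 .$$

Since $\omega_{i+j}\le\omega_i\omega_j$, the norm $\big(\sum_{j=0}^J(j+1)^2\omega_j^2|F^{[j]}|^2\big)^{1/2}$ is submultiplicative up to an absolute constant. The functions $F=\chi,\ a,\ \chi^{p+1}$ are analytic in $\Theta$. Expanding them in power series, we find that, as long as $\mathcal E\le\epsilon_0$ with $\epsilon_0$ small,

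$$\sum_{j=1}^J(j+1)^2\omega_j^2|F^{[j]}|^2\le C\mathcal E,\qquad\sum_{j=1}^J\omega_j|F^{[j]}|\le C\sqrt{\mathcal E}. \tag{4.2}$$

The constants do not depend on $J$ or on the weights.

We multiply (4.1) by $2(j+1)^2\omega_j^2f_j$ and sum over $j$. The first line is absent for $j=1$. Using $\omega_i\omega_{j-i+1}\ge\omega_{j+1}$ and $\omega_j^2\le2^\beta\omega_{j-1}\omega_{j+1}$, its contribution is at most

$$C\nu\sum_{j=2}^J\sum_{i=1}^jb_{j-1}\,\omega_i|a^{[i]}|\,b_{j-i+1}\le C\nu\sqrt{\mathcal E}\,\Delta .$$

Using $j+1\le(i+1)(j-i+1)$ and (4.2), the second line contributes at most $C\sum_jje_j^2$.

The remaining terms of $\mathcal L'\mathcal E$ are the dissipation $-2\nu a\Delta$ and the terms in which derivatives fall on the weights. We treat the latter by Young's inequality, using $|a_h|\le C|f_1|$. For small $\epsilon_0$ and any $\epsilon_1>0$, the result is

$$\mathcal L'\mathcal E\le-c\nu\Delta+\epsilon_1\nu\mathcal Ef_1^2+\sum_{j=1}^J\Gamma_je_j^2, \tag{4.3}$$

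$$\Gamma_j=2T\ell_j+C_1\big[\nu(\partial_h\ell_j)^2+\nu|\partial_h^2\ell_j|+j\big],$$

where $C_1$ depends on $\epsilon_1$.

We claim that, for any $C_1$ and any $\epsilon_2>0$, the weights can be chosen so that

$$\Gamma_j\le\epsilon_2\,\nu j^2/R_j^2\qquad\text{for all }j. \tag{4.4}$$

Take smooth nondecreasing functions $\zeta$ and $\theta$ of $y=h/s$. We require $\zeta=y-\delta$ near $y=\delta$ and $\zeta$ constant for $y\ge2\delta$, while $\theta=0$ for $y\le2\delta$ and $\theta=1$ for $y\ge3\delta$. Set

$$R_j=\kappa\,e^{I(s)}(s_1-s)(1+Ks-h)\,s\,\zeta(y)\Big(1+\frac{\sigma_j}{s}\Big)^{\theta(y)},\qquad\sigma_j=\Big(\frac\varrho j\Big)^\beta .$$

Here $\kappa,\varrho<1$ are small, $I(0)=0$ and $I'=C_2[1+s^{n-3}\ln(1+1/s)]$. The function $I$ is bounded because $n>2$.

Let $S_j=\sum_{i\le j}\ln(1+\sigma_i/s)$ and $N=\varrho s^{2-n}$. Since $\sigma_i/s=(N/i)^\beta$, we have

$$S_j\le j+\beta N,\qquad S_j\le j\ln(1+1/s).$$

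Now $Ty=-(M-y)/s\le-\phi_0/(8s)$ for $y\le3\delta$. Also $T(1+Ks-h)\le0$, and $s(1+\sigma_j/s)^\theta$ is nondecreasing in $s$ at fixed $\theta$. Therefore

$$2T\ell_j\le-\frac{\phi_0}{4}\frac{\theta'S_j}{s}+\frac{2j}{s_1-s}-2jI'. \tag{4.5}$$

The positive terms of $\Gamma_j$ fall into three groups.

1. The term $C_1j$, the term $C_1\nu|\theta''|S_j/s^2$, and the term $2j/(s_1-s)$ for $s\le s_1/2$ are absorbed by $-2jI'$ when $C_2$ is large.
2. The $h$-derivatives of $\ln\zeta$ and of $\ln(1+Ks-h)$, and the term $2j/(s_1-s)$ for $s\ge s_1/2$, contribute at most $C\kappa^2\nu j^2/R_j^2$. Indeed $R_j$ is bounded by $C\kappa s\zeta$ for $y\le2\delta$, and everywhere by $C\kappa(1+Ks-h)$ and $C\kappa(s_1-s)$.
3. There remains $C\nu(\theta'S_j/s)^2$. If $j\le N$, then $s^{n-2}S_j\le(1+\beta)\varrho$, and for small $\varrho$ it is absorbed by the first term of (4.5). If $j>N$, then $S_j\le(1+\beta)j$ and $R_j\le C\kappa s$, so it is at most $C\kappa^2\nu j^2/R_j^2$.

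Choosing $\kappa$ last proves (4.4).

By (4.4), $\sum_j\Gamma_je_j^2\le4\epsilon_2\nu(\Delta+f_1^2)$. On the other hand $\mathcal L'\chi^2\le2\chi^3-c\nu f_1^2$. Fix $\mu>0$ such that

$$\mu(\sup\chi^2+2s_1\sup\chi^3)<\epsilon_0,$$

and then take $\epsilon_1,\epsilon_2$ small. Eq. (4.3) yields $\mathcal L'(\mathcal E+\mu\chi^2)\le2\mu\chi^3$ as long as $\mathcal E\le\epsilon_0$. Since $\mathcal E=0$ on the parabolic boundary, the maximum principle shows that $\mathcal E$ never reaches $\epsilon_0$. This holds for every $J$.

For $y\ge3\delta$, $s\le s_1/2$ and $h\le1/2$ we have $R_j\ge cj^{-\beta}$, so (4.2) gives $|\chi^{[j]}|\le C^j(j!)^\beta$. As $\delta$ is arbitrarily small, we have proved that for every $\delta>0$

$$|\partial_h^jM|\le C_\delta^{\,j}(j!)^\gamma\qquad(j\ge1,\ \delta s\le h\le\tfrac12,\ s\le s_\delta). \tag{4.6}$$

Letting $s\to0$ gives the smoothness of $M_*$ and the upper bound in (2.4). By (2.5), every $\partial_s\partial_h^jM$ is also bounded in these cones and continuous up to $s=0$. In particular, with $\chi_0=M_*'(0)>0$, we have there

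$$M=\phi_0+O(s+h),\qquad\chi=\chi_0+O(s+h). \tag{4.7}$$

## 5. The essential singularity

Let $m$ be large and put $\sigma=m^{-\beta}$, so that $\sigma^{n-2}=1/m$. To prove the lower bound in (2.4), it suffices to show that for some fixed $\eta>0$ the inequality

$$|M_*^{(m)}(h)|\le\eta^m(m!)^\gamma\qquad(0\le h\le\sigma/\eta) \tag{5.1}$$

fails for all large $m$.

Assuming (5.1), we construct a very accurate solution $\tilde M$ of the flow equation which has the same final value as $M$ but no front. Unique continuation then forces $M-\tilde M$ to be very small, and the tail of the front contradicts this. The constants are chosen in the order $\delta,L,D,R,\eta$. The symbol $O(\cdot)$ refers to $m\to\infty$ with these constants fixed.

*A solution without a front.* We claim that, for any $R\ge1$ and sufficiently small $\eta$, (5.1) yields a function $\tilde M$ on the square $0\le s,h\le R\sigma$ with

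$$\tilde M(0,h)=M_*(h),\quad\tilde M=\phi_0+O(\sigma),\quad\tilde M_h=\chi_0+O(\sigma),\quad\tilde M_{hh}=O(1), \tag{5.2}$$

which satisfies the differential equation (2.5) up to an error at most $e^{-Rm}$.

Let $P=\sum_{j<m}P_jh^j$ be the Taylor polynomial of $M_*$ at zero. Since $(m!)^\beta\le\sigma^{-m}$, (5.1) gives

$$|(M_*-P)^{(i)}|\le(m/\ell)^i(\eta\ell/\sigma)^m\quad\text{on }[0,\ell],\qquad i\le2,\quad\ell\le\sigma/\eta. \tag{5.3}$$

In particular $|P|\le C$ on $[0,\sigma/\eta]$. Markov's inequality [17] implies $|Q^{(j)}|\le(2m^2/\ell)^j\max|Q|/j!$ for a polynomial $Q$ of degree at most $m$ on an interval of length $\ell$. From this and from (4.6) we get the two bounds

$$|P_j|\le C\Big(\frac{2e^2\eta m^2}{j^2\sigma}\Big)^j,\qquad|P_j|\le(Cj^\beta)^j. \tag{5.4}$$

For a power series $F=\sum F_jh^j$, let $\|F\|_\rho=\sum|F_j|\rho^j$. Given $R'$, choose $\vartheta$ with $CR'\vartheta^\beta\le1/4$, and then $\eta$ with $2e^2\eta R'\le\vartheta^2/4$. Using the second bound of (5.4) for $j\le\vartheta m$ and the first for $j>\vartheta m$, we obtain

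$$\|P'-\chi_0\|_{R'\sigma}\le O(\sigma)\sum_{j\ge2}j^{1+2\beta}4^{-j}+O(\sigma^{-1})\sum_{j>\vartheta m}j4^{-j}=O(\sigma).$$

Let $\Pi$ truncate a power series after degree $m$. We solve the finite system of ordinary differential equations

$$-N_s=\Pi\mathcal N,\qquad\mathcal N=NN_h+\nu N_h^{\,p-1}N_{hh},\qquad N(0,\cdot)=P,$$

for a polynomial $N$ of degree at most $m$. As in the abstract Cauchy–Kovalevskaya theorem, we use a decreasing radius $\rho=R'\sigma-Ks$.

As long as $\|N_h-\chi_0\|_\rho\le\chi_0/2$ and $|N(s,0)-\phi_0|\le1$, we have $\|N\|_\rho\le\phi_0+2$ and $\|N_h^{\,p-1}\|_\rho\le K_1$, where $K_1$ depends only on $\chi_0$ and $p$. We take

$$K=\phi_0+2+K_1,\qquad R'=2\max(KR,\ R^{n-1},\ Re^{R+1}).$$

Then $\rho\ge R'\sigma/2$ and $\nu m/\rho\le1$ for $s\le R\sigma$. Since $\|\partial_h\Pi F\|_\rho\le(m/\rho)\|F\|_\rho$, we have $\|\mathcal N\|_\rho\le C$ and

$$\frac{d}{ds}\|N_h-\chi_0\|_\rho\le\big(-K+\|N\|_\rho+K_1\big)\|N_{hh}\|_\rho+\|N_h\|_\rho^2\le C .$$

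The solution therefore exists up to $s=R\sigma$, with $\|N_h-\chi_0\|_\rho=O(\sigma)$ and $N(s,0)=\phi_0+O(\sigma)$.

For $|h|\le R\sigma$, Cauchy's estimate gives $N_{hh}=O(1)$. The discarded term $(1-\Pi)\mathcal N$ is at most $C(R\sigma/\rho)^m\le Ce^{-(R+1)m}$. We finally set $\tilde M=N+M_*-P$ and require $\eta R\le e^{-R-1}$. The claim follows from (5.3) with $\ell=R\sigma$.

*A weighted estimate.* We need a Carleman inequality for a diffusion coefficient that vanishes at the final time. The weight below adapts the Gaussian weights used for backward uniqueness in [18]. Let

$$\psi(\tau,x)=\frac1{\tau+\tau_1}-\frac{(x-1)^2}{8q(\tau)},\qquad q(\tau)=\frac{\tau^n+(3\tau_1)^n}{n},$$

with $\tau_1$ so small that $\psi(0,0)<0$. The function $\psi(\tau,0)$ is positive for large $\tau$ and tends to zero. It therefore has a maximum $\psi_*>0$ at some $\tau_*>0$.

Fix a rectangle $[0,T]\times[0,X]$, with $T>\tau_*+2$ and $X>3$, so large that $\psi\le\psi_*/2$ on its parts $\tau\ge T-1$ and $x\ge X-1$. Consider

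$$\mathcal P=\partial_\tau+\varepsilon\,\partial_x\circ G\,\partial_x+\hat b\,\partial_x,\qquad G=\tau^{n-1}\hat a .$$

Let $u$ vanish at $\tau=0$ and near the other three sides, and put $v=e^{\psi/\varepsilon}u$. Suppose that $\varepsilon$ is small. Suppose also that, on the support of $u$, the functions $\hat a-1$ and $\hat b$ are small, together with one $\tau$-derivative and two $x$-derivatives. Then

$$\iint\big(\tau^{n-2}\varepsilon^2v_x^2+v^2\big)\le C\varepsilon\iint e^{2\psi/\varepsilon}(\mathcal Pu)^2. \tag{5.5}$$

To prove this, write $\varepsilon e^{\psi/\varepsilon}\mathcal Pu=\mathcal Sv+\mathcal Av-\varepsilon\hat b_xv/2$, where

$$\mathcal S=\varepsilon^2\partial_x\circ G\,\partial_x+Q,\qquad Q=G\psi_x^2-\psi_\tau-\hat b\psi_x,$$

$$\mathcal A=\varepsilon(\partial_\tau+W\partial_x+W_x/2),\qquad W=\hat b-2G\psi_x .$$

With $\lambda(\tau)=-3/[2(\tau+\tau_1)]$, integration by parts gives

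$$\begin{aligned}\frac2\varepsilon\langle\mathcal Sv,\mathcal Av\rangle+\langle\mathcal Sv,\lambda v\rangle=\iint\Big[&(G_\tau+WG_x-2GW_x-\lambda G)\,\varepsilon^2v_x^2\\&+(\lambda Q-Q_\tau-WQ_x)\,v^2-\varepsilon^2GW_{xx}vv_x\Big].\end{aligned}$$

For $\hat a=1$, $\hat b=0$, the two coefficients in parentheses are

$$\tau^{n-2}\kappa\qquad\text{and}\qquad\tau^{n-2}\kappa\,\frac{(x-1)^2}{16q^2}+\frac1{2(\tau+\tau_1)^3},$$

where, with $\xi=\tau/(3\tau_1)$,

$$\kappa=\frac12+\frac n{1+\xi^n}-\frac3{2(1+3\xi)}\ge\frac18 .$$

The last inequality is checked separately for $\xi\le1$ and $\xi\ge1$.

The perturbation changes the first coefficient by a small multiple of $\tau^{n-2}$ and the second by a small constant. The term containing $W_{xx}$ is smaller by a factor $\varepsilon$. The integral thus dominates a constant times the left side of (5.5). Since

$$\|(\mathcal S+\mathcal A)v\|^2\ge2\langle\mathcal Sv,\mathcal Av\rangle+\varepsilon\langle\mathcal Sv,\lambda v\rangle-\tfrac14\varepsilon^2\|\lambda v\|^2,$$

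(5.5) follows for small $\varepsilon$.

*Unique continuation.* Let $w=M-\tilde M$. We claim that for any $\delta,L>0$, if $R$ and then $m$ are large enough,

$$|w|\le e^{-Lm}\qquad\text{for }\sigma\le s\le2\sigma,\quad\delta\sigma\le h\le\phi_0\sigma. \tag{5.6}$$

We have $w(0,h)=0$. In any of the cones (4.6), subtraction of the two equations gives

$$|\mathcal Lw|\le C(|w|+\nu|w_h|)+e^{-Rm}.$$

Fix $\bar s\in[\sigma,2\sigma]$, put $\sigma'=\bar s/\tau_*$, and change variables to $s=\sigma'\tau$, $h=D\sigma'x$ with $D$ large. Then

$$|\mathcal Pw|\le C(|w|+\varepsilon\tau^{n-1}|w_x|)+e^{-Rm},$$

$$\varepsilon=\frac{\chi_0^{p-1}\sigma'^{\,n-2}}{D^2},\qquad\hat a=\frac a{\chi_0^{p-1}},\qquad\hat b=\frac MD .$$

The parameter $\varepsilon$ is comparable to $1/(D^2m)$. The points of (5.6) with $s=\bar s$ have $\tau=\tau_*$ and $x_0\le x\le1/2$, where $x_0=\delta\tau_*/(2D)$. At these points

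$$\psi\ge\psi_*+2c_*x_0,\qquad c_*=1/(16q(\tau_*)).$$

On the other hand, for a small constant $c'$, we have $\psi\le\psi_*+c_*x_0$ for all $\tau$ when $x\le c'x_0$.

Let $u$ be $w$ times a cutoff which equals one on $[0,T-1]\times[c'x_0,X-1]$ and vanishes near $x=0$, $x=X$ and $\tau=T$. Its support lies in one of the cones (4.6), and in the square of (5.2) if $R$ is large. By (4.6) and (4.7), the hypotheses of (5.5) hold when $D$ and then $m$ are large.

The terms in $|u|$ and $\varepsilon\tau^{n-1}|u_x|$ are absorbed by the left side of (5.5). The terms containing derivatives of the cutoff are bounded and are supported where $\psi\le\psi_*+c_*x_0$. The weighted error $e^{-Rm+\psi/\varepsilon}$ is at most one if $R\ge CD^2$. Hence

$$\|e^{\psi/\varepsilon}u\|\le Ce^{(\psi_*+c_*x_0)/\varepsilon}.$$

The function $w$ has Lipschitz constant $O(\sigma)$ in $(\tau,x)$. Restricting the integral to a disc of radius $\frac12\min(|w|,\varepsilon)$ around one of our points, we obtain there

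$$\min(|w|,\varepsilon)^2\le Ce^{-c_*x_0/\varepsilon}\le Ce^{-c\delta Dm},$$

with $c$ independent of $D$. A large $D$ gives (5.6).

*The tail of the front.* It remains to contradict (5.6). Now set $\tau=s/\sigma\in[1,2]$ and $x=h/\sigma\in[0,\phi_0]$. Let $a_-$ and $a_+$ be the minimum and maximum of $\chi^{p-1}$ on $[\chi_0/2,3\chi_0/2]$, and fix

$$\lambda_1=\frac{\phi_0}{2^{n+1}a_+},\qquad\lambda_2=\frac{\phi_0+2}{a_-},\qquad\delta=\frac{\lambda_1\phi_0}{8\lambda_2},\qquad L=2\lambda_1\phi_0 .$$

Note that $\lambda_2>8\lambda_1$, so $\delta<\phi_0/64$. We take $R\ge L$ so large that (5.6) holds, and choose $\eta$ accordingly. Define $\bar M=\tilde M+\sigma(Z_1-Z_2)$, where

$$Z_1=\frac{\chi_0}{4\lambda_1m}\ln\big(1+e^{-\lambda_1m(x-x_*)}\big),\qquad x_*=\frac{\phi_0}2\Big(\tau-\frac32\Big),\qquad Z_2=\frac{e^{-\lambda_2mx}}{m^2}.$$

For large $m$ we have $\bar M_h\in[\chi_0/2,3\chi_0/2]$ and $\bar M=\phi_0+O(\sigma)$. Moreover

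$$\partial_\tau Z_1=\tfrac12\phi_0|Z_{1x}|,\qquad Z_{1xx}\le\lambda_1m|Z_{1x}|,\qquad Z_{2xx}=\lambda_2m|Z_{2x}|,\qquad Z_i\le C|Z_{ix}|.$$

Substitution into the flow equation gives

$$\bar M_t-\bar M\bar M_h-\nu\bar M_h^{\,p-1}\bar M_{hh}\ge\Big(\frac{\phi_0}4-O(\sigma)\Big)|Z_{1x}|+\big(2-O(\sigma)\big)|Z_{2x}|-e^{-Rm}.$$

The right side is positive, because $|Z_{1x}|\ge\frac18\chi_0e^{-5\lambda_1\phi_0m/4}$. Thus $\bar M$ is a strict supersolution.

We next check that $M<\bar M$ on the parabolic boundary.

1. At $x=0$ we have $M=0<\bar M$.
2. At $x=\phi_0$, and at $\tau=2$ with $x\ge\delta$, we have $Z_1\ge\chi_0e^{-5\lambda_1mx/4}/(8\lambda_1m)$. Hence $\sigma(Z_1-Z_2)>e^{-Lm}\ge w$ by (5.6).
3. At $\tau=2$ with $x\le\delta$, the monotonicity of $M$ and (5.6) give $w\le2\chi_0\delta\sigma$. Here $Z_1-Z_2\ge\frac14\chi_0(\phi_0/4-\delta)-m^{-2}>2\chi_0\delta$.

At a first interior contact we would have $M=\bar M$, $M_h=\bar M_h$, $M_{hh}\le\bar M_{hh}$ and $M_t\ge\bar M_t$. This is incompatible with (2.5) and the strict inequality above. Therefore $M<\bar M$ throughout.

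At $\tau=1$, $x=\delta$ we have $Z_1\le Ce^{-\lambda_1\phi_0m/4}$ and $Z_2=m^{-2}e^{-\lambda_1\phi_0m/8}$, so that

$$w(\sigma,\delta\sigma)\le-\frac\sigma{2m^2}\,e^{-\lambda_1\phi_0m/8}.$$

For large $m$ this contradicts (5.6). Hence (5.1) fails for all large $m$, and (C) is proved.

## 6. Conclusions

We have determined the regularity of the LPA equation of state at coexistence for the proper-time flows with $d>2$ and $d/2<n<\infty$. For $n\le2$ the susceptibility diverges at coexistence, although the potential is convex. For $n>2$ the susceptibility and all its field derivatives remain finite, and the flow generates an essential singularity of Gevrey order $(n-1)/(n-2)$. In this range the LPA reproduces all three qualitative features of a first-order transition.

The strength of the singularity depends on the regulator. The optimized cutoff, $n=d/2+1$, gives the order $d/(d-2)$, which is $3$ in three dimensions, against the droplet value $3/2$. The droplet value $d/(d-1)$ is obtained exactly for $n=d+1$, which singles out one member of the family for work in the broken phase. This is an agreement of exponents, and we do not claim that the LPA reproduces the surface tension or the amplitude of the singularity.

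The lower bound in (2.4) concerns a shrinking neighbourhood of zero field. We have not obtained it for the Taylor coefficients at $h=0$ themselves. The limiting flows $n=d/2$ and $n=\infty$, and the effect of wave-function renormalization, also lie outside the present analysis.
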